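\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shX}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\foD}{\mathfrak{D}}
\newcommand{\foZ}{\mathfrak{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ig}{\operatorname{Ig}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Ver}{\operatorname{Ver}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Torsion and N\'eron models in characteristic $p$]
{Rational $p$-power torsion and N\'eron models of abelian varieties in characteristic $p$}
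\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational points of order $p^n$ on degenerating abelian varieties in characteristic $p$. For every reduction type with a polarization of degree prime to $p$, tame or wild, we find the largest possible order of the rational $p^n$-torsion. For the tame, purely additive types we decide when there is a point of order $p^n$ with nonzero specialization in the N\'eron model. The answer is a congruence between Edixhoven's jumps. This extends the classification of Liedtke and Schr\"oer from points of order $p$ on elliptic curves to all dimensions and all levels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put $R=k[[t]]$ and $K=k((t))$. A rational point on an abelian variety $A$ over $K$ extends to a section of the N\'eron model, and its value in the closed fiber is called its \emph{specialization}. For $p\geq5$, Liedtke and Schr\"oer \cite{LS} listed the additive Kodaira symbols of elliptic curves that carry a rational point of order $p$ with nonzero specialization. Their list depends on $p$ modulo $12$. They also found the reduction of the universal curve over the Igusa curve $\Ig(p)$, and they treated $p=2,3$ with explicit equations. Here we consider three questions in arbitrary dimension $g$:
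\begin{enumerate}
\item Which reduction types admit a rational point of order $p^n$?
\item How large can $A(K)[p^n]$ be for a given reduction type?
\item When can the specializations be nonzero?
\end{enumerate}

Suppose first that $A$ is \emph{tamely ramified}, that is, semistable over $L=K(s)$, where $s^d=t$ and $p\nmid d$. This is automatic for $p>2g+1$. The Galois group is $\mu_d(k)$, acting by $s\mapsto\zeta s$. It acts on the Lie algebra of the semistable reduction, through characters $\zeta\mapsto\zeta^{-a_i}$ with $1\leq i\leq g$. We call the multiset
$$
J=\{a_1/d,\ldots,a_g/d\}\subset\QQ/\ZZ
$$
the \emph{symbol} of $A$. It does not depend on $d$, and its members are the jumps of Edixhoven \cite{Ed}. The reduction is purely additive if and only if $0\notin J$.

By an \emph{additive symbol} we mean a finite multiset $J$ of nonzero elements of $\QQ/\ZZ$ of order prime to $p$, with multiplicities $m(j)$ such that $m(j)+m(-j)$ depends only on the order of $j$. These are exactly the symbols of tamely ramified abelian varieties that have purely additive reduction and a polarization of degree prime to $p$. Counting with multiplicities, set
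$$
r_p(J)=\#\{\,j\in J\mid p^ij+j'=0\text{ for some $j'\in J$ and some $i\geq0$}\,\}.
$$
Here $j'=j$ is allowed. Our main result is the following.

\begin{maintheorem}\label{A}
Let $J$ be an additive symbol, $r=r_p(J)$ and $n\geq1$.
\begin{enumerate}
\item There is an abelian variety over $K$ with symbol $J$ and a rational point of order $p^n$ with nonzero specialization if and only if $r>0$. The abelian part of its semistable reduction is never ordinary.
\item The group $A(K)[p^n]$ can be generated by $r$ elements for every $A$ with symbol $J$. It is isomorphic to $(\ZZ/p^n\ZZ)^r$ for some such $A$.
\item There is an $A$ with symbol $J$ such that $A(K)[p]\simeq(\ZZ/p\ZZ)^r$, and this whole group injects into the closed fiber of the N\'eron model.
\end{enumerate}
\end{maintheorem}

For $g=1$, the Kodaira symbols ${\rm II}$, ${\rm III}$, ${\rm IV}$, ${\rm I}_l^*$, ${\rm IV}^*$, ${\rm III}^*$, ${\rm II}^*$ correspond to $\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$. The condition $r>0$ says that $p\equiv-1$ modulo the denominator, and the second sentence in (i) excludes $l>0$. So the case $g=n=1$, $p\geq 5$ is the first main theorem of \cite{LS}. The table gives some examples of higher dimension. For the remaining primes not dividing the denominator, these symbols have $r_p(J)=0$.
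$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
g & J & r_p(J)=g\text{ if}\\
\hline
2 & \{1/3,2/3\} & p\neq3\\
2 & \{1/5,2/5\} & p\equiv2,3,4\bmod5\\
2 & \{1/8,3/8\} & p\equiv5,7\bmod8\\
3 & \{1/7,2/7,4/7\} & p\equiv3,5,6\bmod7\\
3 & \{1/7,2/7,3/7\} & p\equiv2,3,4,5,6\bmod7\\
\hline
\end{array}
$$

Parts (i) and (ii) come from two finer results, in which the semistable reduction is prescribed and wild ramification is allowed. A \emph{reduction type} $\tau=(L,B,Y)$ consists of a finite Galois extension $L/K$ with group $G$, an abelian variety $B$ over $k$ with an action of $G$, and a lattice $Y$ with an action of $G$. We say that $A$ has type $\tau$ if $A_L$ is semistable, the abelian part of its reduction is $B$, and its period lattice is $Y$, compatibly with $G$. The type is \emph{tame} if $p\nmid|G|$, and \emph{purely additive} if $B^G$ is finite and $Y^G=0$. We call it \emph{separable} if $B$ has a $G$-invariant polarization of degree prime to $p$. This holds whenever $A$ has a polarization of degree prime to $p$, in particular for all Jacobians. Put
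$$
h=\dim B-(\text{$p$-rank of $B$}),\qquad
\Gamma_n=(\ZZ/p^n\ZZ)^h\oplus B[p^n](k)^G\oplus(Y/p^nY)^G.
$$

\begin{maintheorem}\label{B}
Every abelian variety $A$ of type $\tau$ satisfies $|A(K)[p^n]|\leq|\Gamma_n|$. If $\tau$ is separable, then for each $n\geq1$ there is an ordinary abelian variety $A$ of type $\tau$ with $A(K)[p^n]\simeq\Gamma_n$.
\end{maintheorem}

\begin{maintheorem}\label{C}
Let $\tau$ be separable and purely additive.
\begin{enumerate}
\item If $B$ is ordinary, then the order of the $p$-primary torsion in $A(K)$ is bounded as $A$ ranges over the abelian varieties of type $\tau$. This torsion vanishes if $\tau$ is tame.
\item If $B$ is not ordinary, then for infinitely many $n$ some abelian variety of type $\tau$ has a rational point of order $p^n$ with nonzero specialization. If $\tau$ is tame, this holds for every $n\geq1$.
\end{enumerate}
\end{maintheorem}

We do not know whether Theorem \ref{C}(ii) holds for all $n$ in the wild case, nor whether separability can be dropped. Finally, we extend the determination of the Kodaira symbols over $\Ig(p)$ in \cite{LS} to all levels.

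\begin{maintheorem}\label{D}
Suppose $p^n\geq3$. Let $U$ be the universal elliptic curve over the function field of $\Ig(p^n)$, and let $x\in\Ig(p^n)$ be the point over a supersingular curve $B$. The tautological point of order $p^n$ on $U^{(p^n)}$ has nonzero specialization at $x$, and the Kodaira symbol of $U^{(p^n)}$ at $x$ is as follows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
|\Aut(B)| & 2 & 4 & 6 & 12\ (p=3) & 24\ (p=2)\\
\hline
U^{(p^n)} & {\rm I}_0^* & {\rm III} & {\rm II} & {\rm IV}^* & {\rm I}_1^*\\
\hline
\end{array}
$$
\end{maintheorem}

Besides \cite{LS}, the closest earlier work is that of Ito and Liedtke \cite{IL}. They gave equations and singular fibers over $\Ig(p^n)$ for $p^n\leq11$, which cover the table above in that range. They also showed that additive fibers are potentially supersingular in the presence of a point of order $p^n\geq3$. In higher dimension, Lenstra and Oort \cite{LO} bounded the torsion prime to $p$ for purely additive reduction. Clark and Xarles \cite{CX} and Melistas \cite{Me} obtained restrictions on $p$-torsion in mixed characteristic, which depend on the absolute ramification index. The size of local $p$-adic monodromy groups is studied in \cite{Ch} and \cite{Bh}, whereas we look for arcs along which the monodromy is trivial modulo $p^n$.

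We borrow several ideas. Deforming an abelian variety by altering the Frobenius of its display is the method of Norman and Oort \cite{NO}. Raising the $p$-rank one step at a time is familiar from monodromy computations \cite{Ch}. The observation that wild ramification almost disappears in a deeply ramified tower goes back to Tate \cite{Ta}. The use of Hasse invariants to control specializations comes from \cite{LS}.

\medskip
The plan of the paper is this. Section \ref{bounds} contains the upper bounds. In Section \ref{fixed} we lift approximate fixed points of Galois actions. In Section \ref{torsion} we deform a formal group so that a point close to a given one becomes torsion, and in Section \ref{specialization} we deduce Theorem \ref{C}. Section \ref{rank} shows how to raise the $p$-rank without creating monodromy modulo $p^n$, which gives Theorem \ref{B} in Section \ref{maximal}. Theorem \ref{A} is proved in Sections \ref{cm} and \ref{hasse}, and Theorem \ref{D} in Section \ref{igusa}.

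\section{Reduction types and upper bounds}\label{bounds}

Fix a reduction type $\tau=(L,B,Y)$. We write $R'=k[[s]]$ for the valuation ring of $L$, and normalize the valuation by $v(s)=1$, so that $v(t)=|G|$. The valuation of a tuple is the minimum of the valuations of its entries.

Let $A$ be of type $\tau$. Raynaud's uniformization (\cite{BL}, \cite[Chapters II and III]{FC}) gives $A(\bar K)=\tilde A(\bar K)/Y$. Here $\tilde A$ is an extension of an abelian scheme $\shB$ over $R'$ by a torus, and $\shB_k=B$. The uniformization is functorial, hence compatible with $\Aut(\bar K/K)$.

\begin{proposition}\label{filtration}
The group $A(K)[p^n]$ has a filtration with three graded pieces. The lowest one can be generated by $h$ elements, the next embeds into $B[p^n](k)^G$, and the last embeds into $(Y/p^nY)^G$. If $\tau$ is tame and purely additive, the latter two groups vanish.
\end{proposition}

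\begin{proof}
The sequence $0\to\tilde A(\bar K)[p^n]\to A(\bar K)[p^n]\to Y/p^nY$ is exact. Its first term injects into $\shB(\bar K)[p^n]$, because a torus has no points of order $p$. Since $\shB[p]$ is finite and flat, the reduction map $\shB(\bar K)[p]\to B(k)[p]$ is onto, so its kernel has order at most $p^h$. The kernel of reduction on $\shB(\bar K)[p^n]$ is therefore generated by $h$ elements. Taking invariants gives the filtration.

If $p\nmid|G|$, then $(Y/p^nY)^G=Y^G/p^nY^G$. Moreover, $B[p^\infty](k)^G$ is a direct summand of a divisible group, so it vanishes if it is finite.
\end{proof}

There is a canonical decomposition
$$
B[p^\infty]=X^{\rm mult}\times X\times X^{\rm et},
$$
in which $X$ and its dual are connected. The group $X$ has dimension $h$ and height $2h$, and we also view it as a formal group.

\begin{proposition}\label{symbol bound}
Suppose that $\tau$ is tame and that $A$ has symbol $J$ with $0\notin J$. Then $A(K)[p^n]$ can be generated by $h$ elements, and $h\leq r_p(J)$.
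\end{proposition}

\begin{proof}
The cocharacter lattice of the torus is isogenous to $Y$, and $\Lie(B^G)=\Lie(B)^G$. Hence $\tau$ is purely additive, and Proposition \ref{filtration} gives the first claim.

The idempotents of $\ZZ_p[G]$ decompose $X$ into factors $X_O$. Here $O$ runs through the orbits of multiplication by $p$ on the character group $\frac1d\ZZ/\ZZ$, and the characters in $\Lie(X_O)$ lie in $O$. A $G$-invariant polarization of any degree gives an isogeny from $X_O$ to the dual of $X_{-O}$. So if $X_O\neq0$, then $X_{-O}$ is a nonzero formal group, and $J$ meets $-O$. Thus each of the $h$ characters in $\Lie(X)$ is counted in $r_p(J)$.
\end{proof}

If in addition $\tau$ is separable, then $H^1_{\rm dR}(B)$ is an extension of $\Lie(B)$ by its dual. The elements of $G$ have rational characteristic polynomials on $H^1_{\rm cris}(B)$ and on $Y$. It follows that $J$ is an additive symbol.

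From now until the end of Section \ref{maximal} we assume that $\tau$ is separable, and we fix an invariant polarization $\lambda$ of $B$ of degree prime to $p$. It identifies $X$ with its dual. An \emph{equivariant deformation} of $X$ is a deformation $\shX$ of $(X,\lambda)$ over $R'$, together with a semilinear action of $G$ that preserves the polarization and lifts the given action.

Take the product of such an $\shX$ with the constant deformations of $X^{\rm mult}$ and $X^{\rm et}$. The Serre--Tate theorem and Grothendieck's existence theorem then produce a polarized abelian scheme $\shB$ over $R'$ with a semilinear action of $G$. Its generic fiber descends to an abelian variety $A_\shX$ over $K$ of type $(L,B,0)$, and
$$
\shX(R')^G\subset\shB(R')^G=A_\shX(K).
$$

The lattice is easy to realize. Let $C$ be the Tate curve with parameter $t^{p^n}$, so that $C(K)[p^n]=\ZZ/p^n\ZZ$. Let $A_Y$ be the twist of $Y\otimes C$ by the action of $G$ on $Y$. It is ordinary of type $(L,0,Y)$, and $A_Y(K)[p^n]=(Y/p^nY)^G$. N\'eron models commute with products, so \emph{it suffices to prove the existence statements in Theorems \ref{B} and \ref{C} for $Y=0$}. The other statements in these theorems follow from Proposition \ref{filtration}. For Theorem \ref{C}(i), note that $(Y\otimes\QQ/\ZZ)^G$ is finite if $Y^G=0$.

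\section{Fixed points of semilinear actions}\label{fixed}

Choose an element $b\in L$ of trace $1$, and put $\kappa=-v(b)\geq0$. In the tame case we take $b=1/|G|$, so that $\kappa=0$. Let $\foZ$ be a smooth $s$-adic affine formal scheme over $R'$, or the formal spectrum of a power series ring over $R'$. Suppose that $G$ acts semilinearly on $\foZ$.

\begin{lemma}\label{lift}
If $N>2\kappa$, then each fixed point in $\foZ(R'/s^N)$ is congruent modulo $s^{N-\kappa}$ to a fixed point in $\foZ(R')$.
\end{lemma}

\begin{proof}
Choose a lift $y\in\foZ(R')$, with tangent module $\Theta$. The group $G$ acts semilinearly on $\Theta/s^N\Theta$, hence on $s^a\Theta/s^{a+N}\Theta$ for every $a$. For $1\leq a\leq N$, the points modulo $s^{2a}$ that agree with $y$ modulo $s^a$ form an equivariant torsor under $s^a\Theta/s^{2a}\Theta$. So $c_\sigma=\sigma y-y$ is a cocycle with values in $s^N\Theta/s^{2N}\Theta$. The element
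$$
\delta=\sum_{\sigma\in G}\sigma(b)c_\sigma\in s^{N-\kappa}\Theta/s^{2N-\kappa}\Theta
$$
satisfies $\sigma\delta=\delta-c_\sigma$. Hence $y+\delta$ is a fixed point modulo $s^{2(N-\kappa)}$. Since $2(N-\kappa)>N$, we may repeat the step and pass to the limit.
\end{proof}

\begin{corollary}\label{arcs}
Let $G$ act by $k$-automorphisms on $k[[Z_1,\ldots,Z_m]]$, where $m\geq1$. Then there is an equivariant local $k$-homomorphism to $R'$ that does not kill all the $Z_i$.
\end{corollary}

\begin{proof}
Equivariant homomorphisms are the fixed points of the diagonal action on $\Spf R'[[Z_1,\ldots,Z_m]]$. By Hilbert's Theorem 90, the tangent module at the origin contains a nonzero invariant vector. After multiplication by a power of $t$, it has valuation $N>\kappa$. It defines a fixed point modulo $s^{2N}$, and Lemma \ref{lift} yields a fixed point of valuation $N$.
\end{proof}

\section{Turning a point into a torsion point}\label{torsion}

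Suppose $h>0$. By Grothendieck--Messing theory \cite{Mes}, the universal deformation of $(X,\lambda)$ lives over a power series ring $k[[T]]$ in $h(h+1)/2$ variables. Choose coordinates $Z=(Z_1,\ldots,Z_h)$ on the universal formal group that vanish along the zero section. They induce coordinates on all Frobenius pullbacks. The Verschiebung $\Ver$ is then given by a tuple of power series
$$
\Psi(T,Z)=C(T)Z+(\text{terms of higher order in $Z$}),
$$
where $C(T)$ is a square matrix.

\begin{lemma}\label{ks}
Let $e\in k^h$ be nonzero with $C(0)e=0$. Then the linear part $\Lambda_e(T)$ of $C(T)e$ is a surjective linear map onto $k^h$.
\end{lemma}

\begin{proof}
Let $0\to\omega\to D\to\Lie(X)\to0$ be the Hodge filtration on the value at $k$ of the covariant Dieudonn\'e crystal. The polarization identifies $\Lie(X)$ with $\omega^\vee$. The Verschiebung induces a map $D^{(p)}\to D$ with kernel $\omega^{(p)}$, hence an injection $\iota:\Lie(X)^{(p)}\to D$. Its composite with the projection to $\Lie(X)$ is $C(0)$. So $\iota(e)$ is a nonzero element of $\omega$.

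In a first order deformation, $D$ and $\iota$ stay constant, while $\omega$ moves by an arbitrary symmetric map $\theta:\omega\to\omega^\vee$. The derivative of $C(T)e$ in this direction is $-\theta(\iota(e))$, which takes every value.
\end{proof}

Let $w\in X(R')^G$ be a nonzero invariant point of the constant deformation. Let $w_j$ be its image under $\Ver^j:X\to X^{(1/p^j)}$, and put $a_j=v(w_j)$. The factorization $p^j=\Fr^j\circ\Ver^j$ gives
\begin{equation}\label{aj}
a_j=p^{-j}v(p^jw).
\end{equation}
The $a_j$ form a nondecreasing sequence of positive integers. They are finite because $X[p^j]$ is infinitesimal. Set $\varepsilon=0$ if $\tau$ is tame, and $\varepsilon=2\kappa+1$ otherwise.

\begin{proposition}\label{approximation}
Let $n\geq1$ and $c=a_n-a_{n-1}-\varepsilon$. Suppose that
\begin{equation}\label{record}
c>0\quad\text{and}\quad c>a_j-a_{j-1}\ \text{ for }1\leq j<n.
\end{equation}
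Then there are an equivariant deformation $\shX$ of $X$ and a point $z\in\shX(R')^G$ of order $p^n$ with $v(z)=v(w)$. Modulo $s^c$, the pair $(\shX,z)$ is equivariantly isomorphic to $(X,w)$.
\end{proposition}

\begin{proof}
We apply the notation above to $X^{(1/p^n)}$ instead of $X$, and call its universal deformation $\shX_0$. Then $\shX_0^{(p^n)}$ is a deformation of $X$. An element $\sigma\in G$ acts on its total space by a substitution
$$
(T,Z)\longmapsto\bigl(\alpha_\sigma(T),\beta_\sigma(T^{p^n},Z)\bigr),
\qquad\alpha_\sigma(0)=0,\quad\beta_\sigma(T,0)=0.
$$
Let $z_0=Z$, and let $z_j$ be its image under $\Ver^j$. For $1\leq j\leq n$ we have $z_j=\Psi_j(T^{p^{n-j}},z_{j-1})$, with power series satisfying $\Psi_j(T,0)=0$ and $\Psi_n=\Psi$.

Put $m=a_{n-1}+c$. From (\ref{record}) and the inequality $i\leq p^i-1$ we get
\begin{equation}\label{estimates}
p^nc+a_0>m\quad\text{and}\quad p^{n-j}c+a_{j-1}>m\ \text{ for }1\leq j<n.
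\end{equation}
Let $\foD=\Spf R'\langle T',Z'\rangle$ be the closed polydisc defined by
$$
T=s^cT',\qquad Z=w+s^mZ'.
$$
The first estimate in (\ref{estimates}) shows that the terms of $\beta_\sigma$ involving $T$ vanish modulo $s^{m+1}$ on $\foD$. Since $w$ is invariant, $G$ acts semilinearly on $\foD$, and the action on the closed fiber is linear in $T',Z'$.

By induction on $j$ and the second estimate in (\ref{estimates}), there are $k$-linear maps $l_j$ such that
$$
z_j\equiv w_j+s^ml_j(Z')\mod s^{m+1}\qquad(0\leq j<n)
$$
on $\foD$. Indeed, $z_{j-1}$ is divisible by $s^{a_{j-1}}$, so the terms of $\Psi_j$ involving $T$ vanish modulo $s^{m+1}$.

Let $e\in k^h$ be the leading coefficient of $w_{n-1}$. Then $C(0)e=0$, because $a_n>a_{n-1}$. In $\Psi(T,z_{n-1})$, the terms involving $T$ are divisible by $s^m$, and all but the bilinear ones are divisible by $s^{m+1}$. Hence
$$
z_n\equiv w_n+s^m\bigl(l_n(Z')+\Lambda_e(T')\bigr)\mod s^{m+1}
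$$
with $l_n$ linear, and $v(w_n)=m+\varepsilon$. Let $\foZ\subset\foD$ be defined by the $h$ equations $s^{-m}z_n=0$. It is stable under $G$, because the kernel of $\Ver^n$ is. By Lemma \ref{ks}, it is smooth over $R'$, and its closed fiber is a nonempty affine linear subspace.

In the tame case, averaging gives a fixed point in this closed fiber. In the wild case, $T'=Z'=0$ is a fixed point of $\foZ$ modulo $s^{2\kappa+1}$. In both cases Lemma \ref{lift} provides a fixed point in $\foZ(R')$, say $(T,Z)=(\theta,z)$. Let $\shX$ be the pullback of $\shX_0^{(p^n)}$ along $\theta$. We have $\Ver^n(z)=0$, whereas $\Ver^{n-1}(z)$ has valuation $a_{n-1}$. So $z$ has order $p^n$. The remaining claims follow from $v(\theta)\geq c$ and $v(z-w)\geq m>\max(c,a_0)$.
\end{proof}

\section{Nonzero specialization}\label{specialization}

Now suppose that $h>0$ and that $B^G$ is finite. Let $\shX$ be an equivariant deformation, and $\shN$ the N\'eron model of $A_\shX$. The mapping property gives a homomorphism $\shN\otimes_RR'\to\shB$.

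\begin{lemma}\label{criterion}
A nonzero point $z\in\shX(R')^G$ has nonzero specialization if $v(z)<v(t)$, and also if $v(z)\leq v(z')$ for all $z'\in\shX(R')^G$.
\end{lemma}

\begin{proof}
Suppose that $z$ specializes to zero. Then it agrees modulo $t$ with the zero section of $\shN$, hence with that of $\shB$. So $v(z)\geq v(t)$.

The image of $\shN_k^0\to B$ lies in the finite group scheme $B^G$, so it is trivial. Hence the $s$-adic completion of $\shN^0\otimes R'$ maps to the formal group $X^{\rm mult}\times\shX$ of $\shB$, and from there to $\shX$. Write the pullbacks of the coordinates on $\shX$ as $s^af_i$, where not all $f_i$ vanish on the closed fiber. The $f_i$ vanish along the zero section, so $v(z)>a$. On the other hand, $\shN_k^0$ is reduced, so some $f_i$ is nonzero at a point of $\shN^0(k)$. Lift this point to $\shN^0(R)$. Its image $z'\in\shX(R')^G$ has $v(z')=a<v(z)$.
\end{proof}

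\begin{proof}[Proof of Theorem \ref{C}(ii), tame case]
Here $s^d=t$ and $G=\mu_d(k)$. Let $M$ be the Cartier module of $p$-typical curves on $X$. It is free of finite rank over $W(k)$, and $M/VM=\Lie(X)$. If $\gamma\in V^iM\smallsetminus V^{i+1}M$, then the point $\gamma(s^a)$ has valuation $ap^i$.

The module $M$ is the sum of its eigenspaces for $G$, and $F,V$ permute them. Moreover, $F$ is nilpotent on $M/VM$. So there is an eigenvector $\delta\notin VM$ with $F\delta\in VM$, and then $p\delta\in V^2M$. Given $n$, let $i$ be the least integer for which
$$
\gamma=p^{1-n}V^i\delta
$$
lies in $M$. Then $\gamma$ is an eigenvector outside $VM$. Its character is nontrivial, because $\Lie(B)^G=0$. Write the character as $\zeta\mapsto\zeta^{-a}$ with $0<a<d$. The point $w=\gamma(s^a)$ is invariant and has valuation $a$.

We have $v(p^{n-1}w)=ap^i$ and $v(p^nw)\geq ap^{i+2}$. By (\ref{aj}) this gives $a_n\geq pa_{n-1}$. Thus $a_n-a_{n-1}\geq a_{n-1}$, which implies (\ref{record}). Proposition \ref{approximation} yields a point $z$ of order $p^n$ with $v(z)=a<v(t)$, and Lemma \ref{criterion} applies.
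\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii), wild case]
The group $X(R')^G$ is nonzero by Corollary \ref{arcs}. Choose an element $w$ of least valuation. The differential of $\Ver^h$ vanishes, so $a_{j+h}\geq2a_j$, and the sequence $a_j$ grows exponentially. Put $D_n=\max_{1\leq j\leq n}(a_j-a_{j-1})$, which tends to infinity.

If (\ref{record}) fails for some $n\geq 2$, then $D_n\leq D_{n-1}+\varepsilon$. If it failed for all large $n$, we would get $a_n=O(n^2)$. So (\ref{record}) holds for infinitely many $n$. For these we have $c>D_{n-1}$, and after discarding finitely many of them we may assume $c>a_0+2\kappa$.

Let $(\shX,z)$ be given by Proposition \ref{approximation}. Each $z'\in\shX(R')^G$ defines a fixed point of $X$ modulo $s^c$. By Lemma \ref{lift}, it is congruent modulo $s^{c-\kappa}$ to an element of $X(R')^G$. Hence $v(z')\geq a_0=v(z)$, and Lemma \ref{criterion} applies again.
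\end{proof}

\section{Raising the $p$-rank}\label{rank}

In this section $k'$ is an infinite perfect field of characteristic $p$, not necessarily algebraically closed.

\begin{proposition}\label{raise}
Let $A$ be a nonordinary abelian variety over $k'$ with a polarization of degree prime to $p$, and let $n\geq1$. There is a polarized deformation of $A$ over $k'[[u]]$ whose generic fiber $A'$ satisfies
$$
A'[p^n]\bigl(\overline{k'((u))}\bigr)\simeq A[p^n](\bar k')\oplus\ZZ/p^n\ZZ
$$
as Galois modules, with trivial action on the last summand.
\end{proposition}

Let $M$ be the covariant Dieudonn\'e module of the local-local factor of $A[p^\infty]$. It carries a perfect alternating form $\langle\,,\rangle$. On $\bar M=M/pM$ the operator $F$ is nilpotent, and its kernel and image are Lagrangian. Let $\Omega$ be the perfect closure of $k'((u))$, and $\nu$ its $u$-adic valuation.

Call a symplectic automorphism $U$ of $M\otimes W(k'[[u^{1/p^i}]])$, for some $i\geq 0$, \emph{admissible} if it becomes the identity for $u^{1/p^i}=0$. Composing both Frobenius operators of the constant display with $U$, we obtain a polarized display that deforms the display of $M$; compare \cite{NO} and \cite{Zi}. There is a functor from $p$-divisible groups to displays that commutes with base change and duality, gives the Dieudonn\'e module over perfect fields, and is an equivalence between infinitesimal groups and nilpotent displays \cite[Theorem C and Section 2]{Lau}. Applying it to the Artinian quotients of $k'[[u^{1/p^i}]]$, we get a polarized deformation of the local-local factor. Its Dieudonn\'e module over $\Omega$ is $M\otimes W(\Omega)$, with Frobenius $F_U=UF$.

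We first choose $U$ modulo $p$. The \emph{stable rank} of a semilinear map is the rank of its high powers.

\begin{lemma}\label{mod p}
There is an admissible $U$ such that $F_U$ has stable rank one on $\bar M\otimes\Omega$ and fixes a nonzero vector there.
\end{lemma}

\begin{proof}
Suppose first that $F$ is nonzero on $H=F\bar M$. Since $k'$ is perfect, $H$ has a Jordan basis $e_1,e_2,\ldots$ for $F$. We number it so that $e_1$ starts a Jordan chain and $Fe_1=e_2$. Choose a lift $e\in M$ of $e_1$, and $f\in M$ such that $\langle\,\cdot\,,f\rangle$ induces the coordinate function of $e_2$ on $H$. Then $\langle e,f\rangle$ is divisible by $p$, and after changing $f$ by an element of $pM$ we may assume $\langle e,f\rangle=0$. With brackets denoting Teichm\"uller lifts, the map
$$
U(x)=x+[u^{p-1}]\bigl(\langle x,f\rangle e+\langle x,e\rangle f\bigr)
$$
is admissible. Modulo $p$, the image of $F_U$ is $H\otimes\Omega$. We have $F_Ue_1=e_2+u^{p-1}e_1$ and $F_Ue_i=Fe_i$ for $i\geq2$. So $F_U$ is nilpotent on the span of $e_2,e_3,\ldots$, and it fixes $u^{-1}e_1$ in the quotient of $H\otimes\Omega$ by this span.

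Now suppose $F^2=0$ on $\bar M$. The polynomial function $e\mapsto\langle Fe,e\rangle$ is nonzero, because the monomials $x_i^px_j$ are distinct. As $k'$ is infinite, there is an $e\in M$ for which $\langle Fe,e\rangle$ has nonzero residue $c\in k'$. Put
$$
U(x)=x+[u^{p-1}/c]\langle x,e\rangle e.
$$
On $(\bar M/\ker F)\otimes\Omega$, the image of $F_U$ is the line spanned by $e$, and $F_U$ fixes $u^{-1}e$.

In both cases the Fitting decomposition of $F_U$ gives the assertion.
\end{proof}

The obstructions at the higher levels are Artin--Schreier classes. Over the perfect field $\Omega$ they have representatives with arbitrarily small poles, and this allows us to remove them.

\begin{lemma}\label{mod pn}
For every $n\geq1$ there is an admissible $U$ as in Lemma \ref{mod p}, and an element $x\in M\otimes W(\Omega)$ not divisible by $p$, with $F_Ux\equiv x$ modulo $p^n$.
\end{lemma}

\begin{proof}
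Take $U$ and a fixed vector $\bar x$ from Lemma \ref{mod p}. Neither will change modulo $p$. The space $\bar M\otimes\Omega$ is the direct sum of $\Omega\bar x$ and a hyperplane on which $F_U$ is nilpotent. Write the projection to the first summand as $\langle\,\cdot\,,y\rangle\bar x$. Then $\langle\bar x,y\rangle=1$. A vector $\eta$ lies in the image of $1-F_U$ if and only if $\langle\eta,y\rangle$ lies in $\wp(\Omega)=\{a^p-a\mid a\in\Omega\}$.

We claim that $\nu(\bar x)+\nu(y)<0$. Rescale $\bar x$ and $y$ to have valuation zero, and let $x_0,y_0\in\bar M$ be their residues. The hyperplane contains $\ker F_U=\ker F\otimes\Omega$, which is Lagrangian. Hence $y_0\in\ker F$. The line through $x_0$ is stable under the nilpotent operator $F$, so $x_0\in\ker F$ as well. Thus $\langle x_0,y_0\rangle=0$, and the claim follows from $\langle\bar x,y\rangle=1$. Choose $e\in M$ whose residue is orthogonal to neither $x_0$ nor $y_0$. Then
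$$
\mu=\langle\bar x,e\rangle\langle e,y\rangle\in\Omega
$$
has negative valuation.

Suppose inductively that $F_Ux=x+p^j\eta$, where $j\geq1$ and $x$ lifts $\bar x$. Put $\alpha=\langle\bar\eta,y\rangle$. For large $i$, the element $a=-\alpha^{1/p^i}/\mu$ has positive valuation. Hence
$$
U'=\bigl(1+p^j[a]\langle\,\cdot\,,e\rangle e\bigr)\circ U
$$
is admissible. For every $\xi\in M\otimes W(\Omega)$ we have
$$
F_{U'}(x+p^j\xi)\equiv x+p^j\bigl(\eta+[a]\langle x,e\rangle e+F_U\xi\bigr)\mod p^{j+1}.
$$
So $x+p^j\xi$ is fixed modulo $p^{j+1}$ if $(1-F_U)\bar\xi=\bar\eta+a\langle\bar x,e\rangle e$. This equation is solvable, because $\alpha+a\mu=\alpha-\alpha^{1/p^i}$ lies in $\wp(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{raise}]
Deform the local-local factor with the $U$ of Lemma \ref{mod pn}. Over $\Omega$, its multiplicative part has height one, and the $p^n$-torsion of this part is $\mu_{p^n}$. By self-duality, the $p^n$-torsion of its \'etale part is $\ZZ/p^n\ZZ$. Keep the other two factors of $A[p^\infty]$ constant, apply the Serre--Tate theorem, algebraize, and rename $u^{1/p^i}$ as $u$.
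\end{proof}

\section{Abelian varieties with maximal torsion}\label{maximal}

We return to a separable type $(L,B,0)$. The perfect closure $K_\infty$ of $K$ is a henselian valued field, and we give sets of $K_\infty$-points the valuation topology.

\begin{lemma}\label{closure}
Let $S'\to S$ be a morphism of schemes of finite type over $K_\infty$. Suppose that $S'$ has a $K_\infty((u))$-point whose image in $S$ extends to $K_\infty[[u]]$, with value $x$ at $u=0$. Then $x$ lies in the closure of the image of $S'(K_\infty)$.
\end{lemma}

\begin{proof}
We may assume that both schemes are affine, and that the coordinates of $S$ vanish at $x$. Write the coordinates of the given point as $u^{-N}y_i$, and those of its image as $ux_j$. The power series $y_i,x_j$ solve a system of polynomial equations over $K_\infty[u]$. By Greenberg's theorem \cite{Gr}, a system over an excellent henselian discrete valuation ring is solvable if it is solvable in the completion. So our system has a solution on an \'etale neighborhood $(C,c)$ of the origin in the affine line, with $c$ rational.

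After shrinking $C$, this gives a morphism $C\to S$ with $c\mapsto x$ that lifts to $S'$ away from $c$. Since $K_\infty$ is henselian, $c$ is not isolated in $C(K_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A_0$ be the polarized abelian variety over $K$ that comes from the constant deformation of $X$. Then $A_0[p^n](\bar K)=B[p^n](k)$ as Galois modules. Choose a prime $\ell\neq2,p$. Let $S_0$ be the fine moduli scheme over $k$ of polarized abelian varieties with the dimension and degree of $(B,\lambda)$, whose $\ell$-torsion is identified with $B[\ell]$. Its twist $S$ over $K$ parametrizes those whose $\ell$-torsion is identified with $A_0[\ell]$.

Let $\mathcal U\subset S(K_\infty)\subset S_0(LK_\infty)$ consist of the points that are integral and reduce to the point of $S_0(k)$ given by $B$. This is an open neighborhood of $A_0$. We construct $A_i\in\mathcal U$ for $0\leq i\leq h$ with isomorphisms of Galois modules
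$$
A_i[p^n](\bar K)\simeq B[p^n](k)\oplus(\ZZ/p^n\ZZ)^i.
$$
Suppose that $A_i$ is given and $i<h$. Then $A_i$ is not ordinary. Let $f$ be its $p$-rank, and let $Q$ be the finite \'etale group scheme over $K_\infty$ with points $A_i[p^n](\bar K)\oplus\ZZ/p^n\ZZ$. Over the closed locus in $S\otimes K_\infty$ where the $p$-rank is at most $f+1$, let $S'$ be the scheme of embeddings of $Q$ into the $p^n$-torsion of the universal family. It is of finite type.

Proposition \ref{raise}, with $k'=K_\infty$, gives a point of $S'$ over the perfect closure of $K_\infty((u))$. After replacing $u$ by a $p$-power root, this point satisfies the hypothesis of Lemma \ref{closure} with $x=A_i$. So some point of $S'(K_\infty)$ maps into $\mathcal U$, and we take its image as $A_{i+1}$.

The abelian variety $A_h$ is ordinary. Together with its polarization, its level structure and the points of $A_h(K_\infty)[p^n]\simeq\Gamma_n$, it is defined over some $K_1=K^{1/p^m}$. It has good reduction $(B,\lambda)$ over $L_1=L^{1/p^m}$. The resulting action of $G$ on $B$ preserves $\lambda$ and agrees with the given action on $B[\ell]$. By the rigidity of level structures, the two actions coincide.

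It remains to return to $K$. Corollary \ref{arcs}, applied to $k[[s^{1/p^m}]]$, gives an equivariant embedding $L_1\to L$ of local fields over $k$. It maps $K_1$ into $K$, and $A=A_h\otimes_{K_1}K$ has type $(L,B,0)$. The group $A(K)[p^n]$ contains $\Gamma_n$, and equality holds by Proposition \ref{filtration}.
\end{proof}

For potentially good reduction we obtain the complete list of subgroups.

\begin{corollary}
Let $\tau=(L,B,0)$ be separable. A finite abelian $p$-group embeds into $A(K)$ for some $A$ of type $\tau$ if and only if it embeds into $(\QQ_p/\ZZ_p)^h\oplus B(k)^G$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{B}. Necessity follows from Proposition \ref{filtration}, since $(\QQ_p/\ZZ_p)^h$ is an injective abelian group.
\end{proof}

\section{Symbols and complex multiplication}\label{cm}

To pass from types to symbols, we show that the bound $h\leq r_p(J)$ is attained. Fix a place of $\bar\QQ$ over $p$, and embed its residue field into $k$. We use the following facts on complex multiplication; see \cite{CCO}.

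Let $E$ be a CM field unramified at $p$, with real subfield $E^+$, and let $\Phi$ be a CM type. Identify the embeddings of $E$ with the homomorphisms $\varphi:\O_E\to k$, which Frobenius permutes by $\varphi\mapsto\varphi^p$. The complex torus $\mathbb{C}^\Phi/\O_E$ is an abelian variety defined over $\bar\QQ$, and it has good reduction $B_\Phi$ over $k$. The Lie algebra of $B_\Phi$ has a basis of eigenvectors $\xi_\varphi$ for $\O_E$, with $\varphi\in\Phi$. The covariant Dieudonn\'e module is a sum of eigenspaces $M_\varphi$ of rank one, and $F:M_\varphi\to M_{\varphi^p}$ is bijective exactly for $\varphi\in\Phi$. Therefore
\begin{equation}\label{p operation}
\xi_\varphi^{[p]}\neq0\quad\Longleftrightarrow\quad\varphi^p\in\Phi.
\end{equation}
In particular, the $p$-rank of $B_\Phi$ is the number of $\varphi$ whose whole Frobenius orbit lies in $\Phi$.

\begin{proposition}\label{realization}
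Let $J$ be an additive symbol all of whose members have order $d$. There is a separable type $(K(t^{1/d}),B,0)$ with symbol $J$ and $h=r_p(J)$. One can take for $B$ a product of varieties $B_\Phi$. On each factor, $G$ acts faithfully through roots of unity in $\O_E$, and there is a polarization of degree prime to $p$ that induces complex conjugation on $E$.
\end{proposition}

\begin{proof}
For $d=2$, take a power of an elliptic curve $B_\Phi$, where $p$ is inert in the imaginary quadratic field $E$. Then $h=g=r_p(J)$.

Suppose $d\geq3$. Identify $G$ with the group of $d$-th roots of unity in $E_1=\QQ(\mu_d)$, and label the embedding $\zeta\mapsto\zeta^{-a}$ of $E_1$ by $a/d$. Frobenius multiplies labels by $p$, and complex conjugation multiplies them by $-1$. Let $q$ be the common value of $m(j)+m(-j)$.

If $-1$ is a power of $p$ modulo $d$, write $J$ as a union of $q$ CM types of $E_1$, and let $B$ be the product of the corresponding varieties. Every Frobenius orbit is stable under conjugation. So the $p$-rank is zero, and $h=g=r_p(J)$.

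Otherwise, the primes of $E_1^+$ over $p$ split in $E_1$. By weak approximation, there is a totally real extension $E^+/E_1^+$ of degree $q$ in which these primes are inert. Put $E=E_1E^+$. The primes of $E_1$ over $p$ are inert in $E$. So the Frobenius orbits of embeddings of $E$ are the full preimages of the orbits $O$ of labels. Choose a CM type $\Phi$ with $m(j)$ members over each label $j$, and put $B=B_\Phi$. The preimage of $O$ lies in $\Phi$ if and only if $m(j)=q$ for all $j\in O$, that is, if and only if $J$ does not meet $-O$. Hence the $p$-rank is $g-r_p(J)$.

Finally, let $\zeta$ generate $G$. The element $\zeta-\zeta^{-1}$ is purely imaginary and prime to $p$. Multiply it by an element of $\O_{E^+}$ that is prime to $p$ and has suitable signs. This gives an element $\eta$ for which $\operatorname{Tr}(\eta x\bar y)$ is a Riemann form on $\O_E$. Since $p$ is unramified in $E$, the polarization has degree prime to $p$. It is $G$-invariant, because $\zeta\bar\zeta=1$.
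\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i) and (ii)]
The necessary conditions follow from Proposition \ref{symbol bound}. For existence, split $J$ according to the orders of its members. The number $r_p(J)$ is the sum of the corresponding numbers for the parts. Apply Theorems \ref{B} and \ref{C} to the types in Proposition \ref{realization}, and take products.
\end{proof}

\section{Partial Hasse invariants and injective specialization}\label{hasse}

For Theorem \ref{A}(iii) we deform with real multiplication, so that the $p$-torsion has explicit equations. The following lemma supplies the valuations of the solutions.

\begin{lemma}\label{exponents}
Let $\beta_i\in\QQ/\ZZ$ be nonzero elements indexed by $i\in\ZZ/f\ZZ$, and let $I$ be a nonempty set of indices. Suppose that $\beta_{i+1}=-p\beta_i$ for $i\in I$, and $\beta_{i+1}=p\beta_i$ for $i\notin I$. Then there are positive representatives $\alpha_i\in\QQ$, at least one of them less than $1$, such that $\alpha_{i+1}<p\alpha_i$ for $i\in I$, and $\alpha_{i+1}=p\alpha_i$ for $i\notin I$.
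\end{lemma}

\begin{proof}
We choose the $\alpha_{i+1}$ with $i\in I$, and the equalities then determine the others. For $i\in I$, the sum $p\alpha_i+\alpha_{i+1}$ will be a positive integer. If all $\beta_{i+1}$ with $i\in I$ have representatives in $(0,\frac12)$, take these. Then $p\alpha_i\geq1-\alpha_{i+1}>\alpha_{i+1}$.

Otherwise take the representatives in $[\frac12,\frac32)$. One of them is less than $1$, and $p\alpha_i\geq1$ for all $i$. If $p\alpha_i\leq\alpha_{i+1}$ for some $i\in I$, then the integer $p\alpha_i+\alpha_{i+1}$ equals $2$. So $\alpha_{i+1}=1$, which contradicts $\beta_{i+1}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
By taking products, it suffices to treat a single factor $B=B_\Phi$ in Proposition \ref{realization}. The variety $B^{(1/p)}$ is of the same kind. Let $\shB$ be its universal deformation with $\O_{E^+}$-action and polarization. The base is a power series ring $P$ over $k$, and $G$ acts on $P$ and on $\shB$.

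The Lie algebra of $\shB$ is a sum of free modules $P\xi_i$, indexed by the homomorphisms $i:\O_{E^+}\to k$. Writing $i\mapsto i+1$ for the action of Frobenius, we have $\xi_i^{[p]}=H_i\xi_{i+1}$. The $H_i\in P$ are the partial Hasse invariants. Let $I$ be the set of $i$ for which $H_i$ is not a unit. The $H_i$ with $i\in I$ are part of a regular system of parameters, by \cite{GO} and \cite{Go}. We choose the $\xi_i$ to be eigenvectors for $G$. Then the $H_i$ are eigenvectors, and we complete those with $i\in I$ to a regular system of parameters consisting of eigenvectors.

The polarization identifies the kernel of $\Ver:\shB^{(p)}\to\shB$ with the Cartier dual of the Frobenius kernel of $\shB$. This is the spectrum of the restricted enveloping algebra of $\Lie(\shB)$, so it has equations
\begin{equation}\label{kernel}
x_i^p=H_ix_{i+1}.
\end{equation}
Let $\beta_i\in\frac1d\ZZ/\ZZ$ be such that $G$ acts on $x_i$ and on $t^{\beta_i}$ by the same character. The $\beta_i$ are nonzero. By (\ref{p operation}), we have $\beta_{i+1}=p\beta_i$ for $i\notin I$, and $\beta_{i+1}=-p\beta_i$ for $i\in I$. The Frobenius orbits that meet $I$ have total length $h$. On each of them choose $\alpha_i$ as in Lemma \ref{exponents}.

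Define an equivariant homomorphism $P\to R'$ by sending $H_i$ to $t^{p\alpha_i-\alpha_{i+1}}$ for $i\in I$, and the remaining parameters to zero. The generic fiber of $\shB^{(p)}\otimes_PR'$ descends to an abelian variety $A$ of type $(L,B,0)$.

On an orbit of length $f$ that meets $I$, substitute $x_i=t^{\alpha_i}y_i$. Then (\ref{kernel}) becomes $y_i^p=u_iy_{i+1}$, where the $u_i$ are invariant units, so $u_i\in R^\times$. By Hensel's Lemma, this system has $p^f$ solutions in $R$, and each nonzero solution consists of units. Put $x_i=0$ on the orbits disjoint from $I$. We obtain $p^h$ points of $A(K)[p]$, and by Proposition \ref{filtration} there are no others.

Each nonzero one has a coordinate that is not divisible by $t$. So it differs modulo $t$ from the zero section of $\shB^{(p)}\otimes_PR'$. As in the proof of Lemma \ref{criterion}, its specialization is nonzero.
\end{proof}

\section{Igusa curves of higher level}\label{igusa}

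Let $B$ be a supersingular elliptic curve and $G=\Aut(B)$. The Igusa moduli problem of level $p^n$ is regular, and finite flat of degree $p^{n-1}(p-1)$ over the moduli stack of elliptic curves. Its complete local ring over $B$ is $k[[s]]$, where $s$ is the formal coordinate of the tautological point $z$; see \cite[Theorem 12.6.1]{KM} and its proof. For $p^n\geq3$ the group $G$ acts faithfully on this ring. The ring of invariants is the complete local ring $R$ of $\Ig(p^n)$ at $x$.

\begin{proof}[Proof of Theorem \ref{D}]
The reduction is additive, since $G$ acts nontrivially on the good reduction over $k((s))$. We have $v(z)=1<v(t)$, so the specialization of $z$ is nonzero. For $p\geq5$, the invariance of $z$ shows that the symbol is $\{1/|G|\}$. This gives the first three entries.

For $p\leq3$, let $D$ be the $t$-adic valuation of a minimal discriminant of $U^{(p^n)}$. It is divisible by $\gcd(p^n,12)$, because the curve is an $n$-fold Frobenius pullback. We compute the N\'eron local height of $z$ for the $t$-adic valuation, which is invariant under field extensions \cite[Chapter VI]{Si}. On the good model it equals $1/|G|$. On the minimal model over $R$ it equals $D/12-\rho/2$, where $\rho$ is the correction term of the component that $z$ meets \cite[Section 8]{Sh}. Thus
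\begin{equation}\label{height}
D-6\rho=12/|G|.
\end{equation}
The term $\rho$ is zero on the identity component. On the other components it is $\frac12,\frac32,\frac23,\frac43$ for the types ${\rm III},{\rm III}^*,{\rm IV},{\rm IV}^*$, and it is $1$ or $1+l/4$ for ${\rm I}_l^*$.

Suppose $p=3$. Since $D\geq2$, equation (\ref{height}) gives $\rho\neq0$. So the component group has order divisible by $3$, and the type is ${\rm IV}$ with $D=5$, or ${\rm IV}^*$ with $D=9$. The first case is excluded by $3\mid D$.

Suppose $p=2$. By (\ref{height}), the number $12\rho$ is odd. So the type is ${\rm I}_l^*$ and $\rho=1+l/4$. Ogg's Formula reads $D=l+6+\delta$, where $\delta$ is the wild part of the conductor. Hence $l=2\delta-1$ and $D=3\delta+5$. From $4\mid D$ we get $\delta\equiv1$ modulo $4$.

The coordinate of $\Ver(z)$ is a uniformizer at level $2^{n-1}$, so it has valuation $2$, and $v(2z)=4$. This means that $-1\in G$ does not lie in the ramification group $G_4$. As $-1$ is the only involution in $G$, we have $G_4=1$. Therefore $\delta\leq\sum_{i=1}^32|G_i|/24\leq2$, which forces $\delta=1$ and $l=1$.
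\end{proof}

\end{document}
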